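\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{sc}{}{}{\itshape}{}{\scshape}{}{.6em}{}
\theoremstyle{sc}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{Proof}{\noindent{\scshape Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\Ab}{\boldsymbol{A}}
\newcommand{\Bb}{\boldsymbol{B}}
\newcommand{\Db}{\boldsymbol{D}}
\newcommand{\Dbh}{\hat{\boldsymbol{D}}{}}
\newcommand{\Fbt}{\tilde{\boldsymbol{F}}{}}
\newcommand{\Ib}{\boldsymbol{I}}
\newcommand{\Mb}{\boldsymbol{M}}
\newcommand{\Vb}{\boldsymbol{V}}
\newcommand{\Vbt}{\tilde{\boldsymbol{V}}{}}
\newcommand{\Tb}{\boldsymbol{T}}
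\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sUb}{\bar{\mathsf{U}}}

\tikzset{lp/.style={blue,very thick}}
\newcommand{\sq}[2]{\draw[fill=blue!8] (#1,#2) rectangle ++(1,1);}
\newcommand{\fc}[3]{\sq{#1}{#2}\node at (#1+.5,#2+.5) {$#3$};}
\newcommand{\tang}[2][scale=.75]{\begin{tikzpicture}[#1,baseline={([yshift=-.5ex]current bounding box.center)}]#2\end{tikzpicture}}

\title{\bf Riccati equations and functional relations\\ of logarithmic minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transfer tangles of a Temperley-Lieb (TL) loop model, $\Db(u)$ on the strip and $\Tb(u)$ on the cylinder, form commuting families in diagram algebras. At the crossing parameter $\lambda=(p'-p)\pi/p'$ of the logarithmic minimal model $\mathcal{LM}(p,p')$, Morin-Duchesne, Pearce and Rasmussen showed that these tangles and their $(m,1)$-fused versions obey determinantal functional relations of degree $p'$. We give a short proof, inside the diagram algebras, for all $p,p',m$ and arbitrary inhomogeneities. Expanding one column of the transfer tangle produces a solution of a noncommutative Riccati equation. The determinant, once normalised, depends only on this solution, and the solution does not involve the expanded column. Columns can therefore be deleted one at a time on the strip, and turned into braid crossings on the cylinder. The argument needs neither the fusion hierarchy nor polynomial interpolation.
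\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

Dense loop models on the square lattice are built from the Temperley-Lieb (TL) algebra~\cite{TL}, with each closed loop weighted by $\beta=2\cos\lambda$. When $\lambda=(p'-p)\pi/p'$ for coprime integers $1\le p<p'$, they are known as the logarithmic minimal models $\mathcal{LM}(p,p')$~\cite{PRZ}. For dense polymers, where $p'=2$, the transfer tangles obey inversion identities that determine their spectra~\cite{PR,PRV}. Morin-Duchesne, Pearce and Rasmussen found the generalisation to every $p'$~\cite[Theorems 7.2 and 7.7]{MPR}. It concerns a cyclic tridiagonal determinant whose diagonal consists of $p'$ shifted transfer tangles. This determinant vanishes on the strip, and on the cylinder it is a scalar multiple of a determinant of braid transfer tangles. Being identities between diagrams, the relations hold in every representation. They underlie later work on percolation~\cite{MKP} and on $T$-$Q$ relations at roots of unity~\cite{FMP}.

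Relations of this kind have their origin in Baxter's $T$-$Q$ equation~\cite{Baxter} and in the work of Bazhanov and Reshetikhin~\cite{BR}. Two methods have mainly been used to derive them. The first builds a hierarchy of fused transfer matrices and analyses the degenerate one at level $p'$. Nepomechie applied it to the XXZ chain~\cite{Nep1,Nep2}, and it is the method of~\cite{MPR}, where it takes a long calculation with Wenzl-Jones projectors. The second regards the two sides as Laurent polynomials and compares them at sufficiently many points. It has been used for cyclic representations of the reflection algebra~\cite{MNP} and for the $A_2^{(1)}$ and $A_2^{(2)}$ loop models~\cite{MPR2,MP,BMS}.

Our aim is to prove the functional relations of~\cite{MPR} by a more direct argument. On both geometries, the suitably normalised transfer tangle $t(u)$ can be written as
\begin{equation}
 t(u)=g(u)\,V(u)+g(u-\lambda)\,V(u+\lambda)^{-1},
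 \label{eq:intro}
\end{equation}
where $g$ is a scalar function and $V$ is an explicit product of face operators \emph{from which the last column is absent}. A few lines of linear algebra express the cyclic determinant through the product $V(u+\lambda)\cdots V(u+p'\lambda)$. The normalised determinant is thus insensitive to the last column, and both theorems follow.

The ingredients have precedents. For scalars, \eqref{eq:intro} is the Riccati form of the $T$-$Q$ equation, also known as the $q$-deformed Miura transformation~\cite{FR}. Operator identities of a similar type appear as quantum Cayley-Hamilton identities~\cite{CT}. On the strip, $V$ is the baxterised Jucys-Murphy element used by Isaev and Ogievetsky~\cite{IO}, and the recursion \eqref{eq:rec1} in the width is due to Isaev~\cite[Section 2]{Isaev}. Such products of face operators are also the scattering operators that arise when a transfer matrix is evaluated at an inhomogeneity, see~\cite{Vlaar}. The linear algebra combines Floquet theory for periodic Jacobi matrices~\cite{Teschl} with the adjugate proof of the Cayley-Hamilton theorem. What appears to be new is the observation that one and the same $V$ solves \eqref{eq:intro} for different lattices, and its use to evaluate the determinant.

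The paper is arranged in the following way. Section~\ref{sec:TL} defines the transfer tangles and proves their standard properties. The Riccati equations are derived in Section~\ref{sec:Riccati} and the functional relations in Section~\ref{sec:FR}. Section~\ref{sec:comparison} compares the argument with earlier ones, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:fusion} plays no part in the proof of the functional relations. It serves only to restate them as the closure of the fusion hierarchies.

\subsection{Notation}

The lattice has $L$ columns, with inhomogeneities $\xi_1,\dots,\xi_L\in\mathbb C$, and the strip carries a further parameter $\mu\in\mathbb C$. We collect here the functions that depend on these data.
\\[.2cm]
Weights and shifts:
\begin{equation}
 s(u):=\frac{\sin u}{\sin\lambda},\qquad \rho(u):=s(\lambda+u)s(\lambda-u),\qquad u_k:=u+k\lambda .
\end{equation}
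Coefficient functions on the strip:
\begin{equation}
 w(u,\xi):=s(u-\xi)s(u+\xi-\mu+\lambda),\qquad
 f(u):=s(2u-\mu+\lambda)\prod_{j=1}^L w(u,\xi_j).
\end{equation}
Coefficient function on the cylinder:
\begin{equation}
 h(u):=(-\ir)^L\prod_{j=1}^L s(u-\xi_j).
\end{equation}
Products over one period:
\begin{equation}
 a:=\prod_{k=0}^{p'-1}f_k,\qquad \tilde a:=e^{\ir\theta}\prod_{k=0}^{p'-1}h_k,\qquad \theta:=\tfrac12L(p'-p)\pi .
\end{equation}
A subscript $k$ on $f$, on $h$ or on a boldface tangle means evaluation at $u_k$. We make repeated use of the addition formulas
\begin{equation}
 s(\lambda-x)+\beta s(x)=s(\lambda+x),\qquad s(x+\lambda)s(y+\lambda)-s(x)s(y)=s(x+y+\lambda).
 \label{eq:trig}
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{Temperley-Lieb loop models}
\label{sec:TL}
%%%%%%%%%%%%%%%%%%%%

\paragraph{Face operators}
Let $\lambda\in\mathbb R\setminus\pi\mathbb Z$. A \emph{tangle} is a linear combination of diagrams of non-crossing strands, taken up to isotopy, in which each contractible loop is traded for a factor $\beta$. The face operator is
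\begin{equation}
 \tang{\fc{0}{0}{u}}\ :=\ s(\lambda-u)\ \tang{\sq{0}{0}\draw[lp] (0,.5) arc (-90:0:.5) (.5,0) arc (180:90:.5);}
 \ +\ s(u)\ \tang{\sq{0}{0}\draw[lp] (0,.5) arc (90:0:.5) (.5,1) arc (180:270:.5);}\ .
 \label{eq:face}
\end{equation}
The first tile joins left to top and bottom to right. The second joins left to bottom and top to right. A quarter turn exchanges the tiles, and so replaces $u$ by $\lambda-u$.

\paragraph{Diagram algebras}
Tangles with $L$ nodes at the bottom and $L$ at the top form the algebra $TL_L(\beta)$ when drawn in a rectangle. Drawn on a cylinder, with weight $\alpha$ for non-contractible loops, they form the enlarged periodic TL algebra $\mathcal EPTL_L(\alpha,\beta)$. In a product, the right factor is placed on top, and the unit is $\Ib$. The generator $e_j$ joins nodes $j$ and $j+1$ by an arc on each edge. On the cylinder, $\Omega$ joins every bottom node $j$ to the top node $j+1$ (mod $L$).

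\paragraph{Local relations}
The elements $X_j(u):=s(\lambda-u)\Ib+s(u)e_j$ satisfy the inversion relation and the Yang-Baxter equation (YBE)~\cite{Baxter,PRZ},
\begin{equation}
 X_j(u)X_j(-u)=\rho(u)\Ib,\qquad X_{j+1}(u-v)X_j(u)X_{j+1}(v)=X_j(v)X_{j+1}(u)X_j(u-v),
 \label{eq:local}
\end{equation}
as one checks by multiplying out. We need one more local relation, for two faces closed on the right by an arc:
\begin{equation}
 \tang{\fc{0}{0}{x}\fc{0}{1}{y}\draw[lp] (1,.5) arc (-90:90:.5);}
 \ =\ s(\lambda-x)s(y)\ \tang{\draw[fill=blue!8] (0,0) rectangle (1,2);\draw[lp] (0,.5) arc (-90:90:.5) (.75,0)--(.75,2);}
 \ +\ s(\lambda+x-y)\ \tang{\draw[fill=blue!8] (0,0) rectangle (1,2);\draw[lp] (0,.5) arc (90:0:.5) (0,1.5) arc (-90:0:.5);}\ .
 \label{eq:column}
\end{equation}
The first diagram joins the two left nodes. It arises only from the first tile at $x$ and the second at $y$. The second diagram sends the lower left node down and the upper left node up. It collects the other three tilings, whose total weight $\big(s(\lambda-x)+\beta s(x)\big)s(\lambda-y)+s(x)s(y)$ equals $s(\lambda+x-y)$ by \eqref{eq:trig}. For $y=x+\lambda$ the second term vanishes, so the arc passes through the faces with a factor $\rho(x)$. This is the \emph{push-through property}.

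\paragraph{Transfer tangles}
Let $\sC(v_1,\dots,v_n)$ be the block of $n$ rows and $L$ columns whose face in row $i$, counted from the bottom, and column $j$ has parameter $v_i-\xi_j$. The transfer tangle $\Db(u)\in TL_L(\beta)$ is $\sC(u,\mu-u)$ closed by an arc at each end,
\begin{equation}
 \Db(u):=\ \tang[xscale=2.2,yscale=.7]{
 \fc{0}{0}{u-\xi_1}\fc{1}{0}{\cdots}\fc{2}{0}{u-\xi_L}
 \fc{0}{1}{\mu-u-\xi_1}\fc{1}{1}{\cdots}\fc{2}{1}{\mu-u-\xi_L}
 \draw[lp] (0,1.5) arc (90:270:.16 and .5) (3,.5) arc (-90:90:.16 and .5);}\ ,
 \qquad \Dbh(u):=s(2u-\mu)\Db(u).
\end{equation}
The transfer tangle $\Tb(u)\in\mathcal EPTL_L(\alpha,\beta)$ is the single row $\sC(u)$ closed around the cylinder. The braid transfer tangle $\Fbt$ is the same row with the two weights in \eqref{eq:face} replaced by $e^{-\ir(\pi-\lambda)/2}$ and $e^{\ir(\pi-\lambda)/2}$. Since $s(v-\lambda)/s(v)\to e^{\ir\lambda}$ as $v\to\ir\infty$, we have
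\begin{equation}
 \frac{\Tb(u)}{h(u)}\to\omega\,\Fbt,\qquad \frac{h(u-\lambda)}{h(u)}\to\omega^2,\qquad \omega:=e^{\ir L\lambda/2},
 \label{eq:braid}
\end{equation}
when all $u-\xi_j$ tend to $\ir\infty$. Limits are taken coefficient by coefficient and involve only finitely many diagrams.

\paragraph{Commutativity and crossing symmetry}
The next lemma is standard~\cite{Baxter,Sklyanin,BPO}. We include a proof.
\begin{Lemma}
For all $u,v\in\mathbb C$, we have $[\Tb(u),\Tb(v)]=0$, $[\Db(u),\Db(v)]=0$ and $\Db(\mu-u)=\Db(u)$.
\label{lem:comm}
\end{Lemma}
\begin{Proof}
Let $TL_n(\beta)$ act sideways on the $n$ row ends of a block, with products written from left to right as they are drawn. The YBE, applied to each column in turn, gives
\begin{equation}
 X_i(v_i-v_{i+1})\,\sC(\dots,v_i,v_{i+1},\dots)=\sC(\dots,v_{i+1},v_i,\dots)\,X_i(v_i-v_{i+1}).
 \label{eq:swap}
\end{equation}
By continuity, we may take $u$ and $v$ generic. Then $\sC(u,v)$ and $\sC(v,u)$ are conjugate, so their closures around the cylinder agree. This is the first claim. Next, $X_1(x)$ acts on an arc as the scalar $s(\lambda+x)$. Closing \eqref{eq:swap} for $\sC(u,\mu-u)$ with two arcs therefore gives the third claim. Finally, four applications of \eqref{eq:swap} give
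\begin{equation}
 \sR\,\sC(u,\mu-u,v,\mu-v)=\sC(v,\mu-v,u,\mu-u)\,\sR,\qquad \sR:=X_2(x)X_1(y)X_3(-y)X_2(-x),
\end{equation}
with $x=u+v-\mu$ and $y=u-v$. On the span of the two planar pairings of four nodes, $e_1$ and $e_3$ act identically. By the inversion relation, $\sR$ thus acts on the boundary arcs at either end as the scalar $\rho(x)\rho(y)$. This proves the second claim.
\end{Proof}

\paragraph{Fused transfer tangles}
The $(m,1)$-fused models of width $N$ correspond to
\begin{equation}
 L=Nm,\qquad (\xi_1,\dots,\xi_L)=\big((m-1)\lambda,\dots,\lambda,0\big)\ \text{repeated $N$ times}.
 \label{eq:fused}
\end{equation}
With this choice, $f_k$ and $h_k$ are the functions $f^m_k$ and $h^m_k$ of~\cite{MPR}, while $\Db(u)$ and $\Tb(u)$ are the tangles called $\bar{\Db}^{m,1}(u)$ and $\bar{\Tb}^{m,1}(u)$ there. These exist for all $m$.

The Wenzl-Jones projector $P_m\in TL_m(\beta)$~\cite{Wenzl,KL}, when it exists, is the idempotent that is annihilated by any arc on two adjacent nodes and contains the identity diagram with coefficient $1$. The fused tangles $\Db^{m,1}(u)$, $\Tb^{m,1}(u)$ and $\Fbt^{m,1}$ are defined by placing $P_m$ above and below each of the $N$ groups of $m$ faces in each row. Their unit $\Ib^m$ consists of $N$ copies of $P_m$ side by side.

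Within a group, neighbouring faces have parameters $v$ and $v+\lambda$ from left to right. By the push-through property, given a quarter turn, an arc above two such faces passes to the bottom, where the lower projector annihilates it. Only the identity diagram of the upper projector therefore contributes. For $x=\Db(u),\Tb(u),\Fbt$, the corresponding fused tangle is thus $\Ib^m x\Ib^m=\Ib^m x$. Consequently,
\begin{equation}
 (\Ib^m x_1)(\Ib^m x_2)\cdots(\Ib^m x_n)=\Ib^m\,x_1x_2\cdots x_n
 \label{eq:hom}
\end{equation}
for such tangles $x_i$, and every polynomial relation among them passes to the fused tangles.

%%%%%%%%%%%%%%%%%%%%
\section{Riccati equations}
\label{sec:Riccati}
%%%%%%%%%%%%%%%%%%%%

In this section, $\lambda/\pi$ need not be rational, and identities are between meromorphic functions of $u$. Take the first $L-1$ faces of the row $\sC(u)$. Bending the left end down and the right end up gives an element $\Ab(u)$ of $TL_L(\beta)$. Bending the left end up and the right end down gives $\Bb(u)$. From \eqref{eq:face},
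\begin{equation}
\begin{aligned}
 \Ab(u)&=X_1(u-\xi_1)\cdots X_{L-1}(u-\xi_{L-1}),\\
 \Bb(u)&=X_{L-1}(\lambda-u+\xi_{L-1})\cdots X_1(\lambda-u+\xi_1),
\end{aligned}
\end{equation}
and the inversion relation yields
\begin{equation}
 \Ab(u)\Bb(u+\lambda)=\Bb(u+\lambda)\Ab(u)=\prod_{j<L}\rho(u-\xi_j)\,\Ib .
 \label{eq:AB}
\end{equation}

\subsection{Riccati equation on the strip}

Let $\Db'$, $\Dbh'$ and $f'$ be the analogues of $\Db$, $\Dbh$ and $f$ for the first $L-1$ columns. We embed $TL_{L-1}(\beta)$ in $TL_L(\beta)$ by adding a vertical strand on the right.

\begin{Proposition}
The tangle $\Vb(u):=\Bb(u)\Ab(\mu-u)\big/\prod_{j<L}w(u,\xi_j)$ has period $\pi$ and satisfies both
\begin{equation}
 \Dbh_0=f_0\Vb_0+f_{-1}\Vb_1^{-1}\qquad\text{and}\qquad \Dbh'_0=f'_0\Vb_0+f'_{-1}\Vb_1^{-1}.
 \label{eq:RicD}
\end{equation}
\label{prop:RicD}
\end{Proposition}
\begin{Proof}
Periodicity follows from $s(u+\pi)=-s(u)$. The definitions of $w$ and $f$ give
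\begin{equation}
\begin{gathered}
 w(\mu-u,\xi)=w(u-\lambda,\xi),\qquad f'(\mu-u)=-f'(u-\lambda),\\
 w(u-\lambda,\xi)\,w(u+\lambda,\xi)=\rho(u-\xi)\,\rho(\mu-u-\lambda-\xi).
\end{gathered}
\end{equation}
Using \eqref{eq:AB} twice, we obtain
\begin{equation}
 \Vb(\mu-u)\Vb(u+\lambda)=\frac{\Bb(\mu-u)\,\Ab(u)\Bb(u+\lambda)\,\Ab(\mu-u-\lambda)}{\prod_{j<L}w(u-\lambda,\xi_j)\,w(u+\lambda,\xi_j)}=\Ib .
\end{equation}
Now apply \eqref{eq:column} to the last column of $\Db(u)$, with $x=u-\xi_L$ and $y=\mu-u-\xi_L$. The first diagram produces $\Db'(u)$ and the second produces $\Bb(u)\Ab(\mu-u)$. With $w_k:=w(u_k,\xi_L)$, this reads
\begin{equation}
 \Db_0=w_{-1}\Db'_0+f'_0\Vb_0 .
 \label{eq:rec1}
\end{equation}
Replace $u$ by $\mu-u$. As $\Db$ and $\Db'$ are crossing symmetric, the result is
\begin{equation}
 \Db_0=w_0\Db'_0-f'_{-1}\Vb_1^{-1}.
 \label{eq:rec2}
\end{equation}
We have $f_k=w_kf'_k$, and $w_0-w_{-1}=s(2u-\mu)$ by \eqref{eq:trig}. Eliminating $\Db'_0$ between \eqref{eq:rec1} and \eqref{eq:rec2} gives the first equation in \eqref{eq:RicD}. Eliminating $\Db_0$ gives the second.
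\end{Proof}

\subsection{Riccati equation on the cylinder}

\begin{Proposition}
The tangle $\Vbt(u):=\ir^L\,\Bb(u)\Omega^{-1}\big/\prod_{j<L}s(u-\xi_j)$ has period $\pi$, does not depend on $\xi_L$, and satisfies
\begin{equation}
 \Tb_0=h_0\Vbt_0+h_{-1}\Vbt_1^{-1}.
 \label{eq:RicT}
\end{equation}
\label{prop:RicT}
\end{Proposition}
\begin{Proof}
The first two properties are clear from the definition. Expanding the last face of $\Tb(u)$ gives
\begin{equation}
 \Tb(u)=s(u-\xi_L)\,\Bb(u)\Omega^{-1}+s(\lambda-u+\xi_L)\,\Omega\Ab(u).
\end{equation}
The first term is $h_0\Vbt_0$. By \eqref{eq:AB}, $\Vbt_1^{-1}=(-\ir)^L\,\Omega\Ab(u)\big/\prod_{j<L}s(\lambda-u+\xi_j)$. Since $h_{-1}=\ir^L\prod_{j\le L}s(\lambda-u+\xi_j)$, the second term is $h_{-1}\Vbt_1^{-1}$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%
\section{Functional relations at roots of unity}
\label{sec:FR}
%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\lambda=(p'-p)\pi/p'$ with $1\le p<p'$. Shifting a subscript by $p'$ then shifts $u$ by a multiple of $\pi$.

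\subsection{Cyclic determinants}

Let $t_0,\dots,t_{p'-1}$ be commuting elements of a unital complex algebra $\mathcal A$, and let $g_{-1},\dots,g_{p'-1}$ be scalars. Define
\begin{equation}
 \Delta_z(t,g):=\left|\begin{matrix}
 t_0&g_{-1}&&&z\,g_0\\
 g_1&t_1&g_0&&\\
 &g_2&\ddots&\ddots&\\
 &&\ddots&t_{p'-2}&g_{p'-3}\\
 z^{-1}g_{p'-2}&&&g_{p'-1}&t_{p'-1}
 \end{matrix}\right| .
 \label{eq:Delta}
\end{equation}
Blank entries are zero. For $p'=2$, the corner terms are added to the entries already there, so that the off-diagonal entries are $g_{-1}+zg_0$ and $g_1+z^{-1}g_0$. Only the two cyclic shifts contribute terms containing exactly one corner, so
\begin{equation}
 \Delta_z(t,g)=\Delta^\circ(t,g)-(-1)^{p'}\big(\gamma z+\bar\gamma z^{-1}\big),\qquad
 \gamma:=\prod_{k=0}^{p'-1}g_k,\qquad \bar\gamma:=\prod_{k=0}^{p'-1}g_{k-1},
 \label{eq:expand}
\end{equation}
where $\Delta^\circ(t,g)$ is independent of $z$. In the following lemma, the $V_k$ need not commute with one another or with the $t_k$.

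\begin{Lemma}
Suppose that $V_0,\dots,V_{p'}\in\mathcal A$ are invertible, that $V_{p'}=V_0$, and that $t_k=g_kV_k+g_{k-1}V_{k+1}^{-1}$ for $0\le k<p'$. Then
\begin{equation}
 \Delta^\circ(t,g)=\gamma M+\bar\gamma M^{-1},\qquad M:=V_1V_2\cdots V_{p'}.
 \label{eq:Floquet}
\end{equation}
\label{lem:Floquet}
\end{Lemma}
\begin{Proof}
Define $Q_{-1},\dots,Q_{p'}\in\mathcal A$ by $Q_0=1$ and $Q_{k-1}=-V_kQ_k$, and put $Z:=(-1)^{p'}M$. The hypotheses give
\begin{equation}
 g_kQ_{k-1}+t_kQ_k+g_{k-1}Q_{k+1}=0\quad(0\le k<p'),\qquad Q_{p'}=Q_0Z^{-1},\qquad Q_{-1}=Q_{p'-1}Z .
 \label{eq:TQ}
\end{equation}
Let each $t_k$ act on $\mathcal A$ by left multiplication, and let $z$ act by \emph{right} multiplication by $Z$. The entries of the matrix in \eqref{eq:Delta} are then commuting operators on $\mathcal A$, and \eqref{eq:TQ} says that this matrix annihilates the column vector $(Q_0,\dots,Q_{p'-1})$. Multiplying by the adjugate matrix shows that the determinant annihilates $Q_0=1$. By \eqref{eq:expand}, this is \eqref{eq:Floquet}.
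\end{Proof}

\subsection{Functional relation on the strip}

The following theorem contains~\cite[Theorem 7.2]{MPR}. At the values \eqref{eq:fused}, its first part is the relation for the barred tangles, which covers the cases where $P_m$ does not exist.

\begin{Theorem}
For all $L\in\mathbb N$ and $u,\mu,\xi_1,\dots,\xi_L\in\mathbb C$, the relation
\begin{equation}
 \Delta_{(-1)^{p'}}(\Dbh,f)=0
 \label{eq:FRD}
\end{equation}
holds in $TL_L(\beta)$. If $P_m$ exists, it also holds with $\Db$, $f$ and $\Ib$ replaced by $\Db^{m,1}$, $f^m$ and $\Ib^m$.
\label{thm:D}
\end{Theorem}
\begin{Proof}
As $f$ has period $\pi$, we have $\gamma=\bar\gamma=a$, and \eqref{eq:FRD} states that $\Delta^\circ(\Dbh,f)=2a\Ib$. By continuity in $u$, we may assume that no $f_k$ vanishes. The $\Vb_k$ are then defined and invertible. Apply Lemma~\ref{lem:Floquet} to each of the two equations \eqref{eq:RicD}, shifted by multiples of $\lambda$. With $\Mb:=\Vb_1\cdots\Vb_{p'}$ and $a':=f'_0\cdots f'_{p'-1}$, this gives
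\begin{equation}
 \frac{\Delta^\circ(\Dbh,f)}{a}=\Mb+\Mb^{-1}=\frac{\Delta^\circ(\Dbh',f')}{a'} .
 \label{eq:step}
\end{equation}
For $L=1$, we have $\Vb=\Ib$, so the left side equals $2\Ib$. The general case follows from \eqref{eq:step} by induction on $L$, and the fused relation follows from \eqref{eq:hom}.
\end{Proof}

\subsection{Functional relation on the cylinder}

The next theorem likewise contains~\cite[Theorem 7.7]{MPR} and its barred version.

\begin{Theorem}
For all $L\in\mathbb N$ and $u,\alpha,\xi_1,\dots,\xi_L\in\mathbb C$, the relation
\begin{equation}
 \Delta_1(\Tb,h)=\tilde a\,\Delta_{e^{-\ir\theta}}(\Fbt,1)
 \label{eq:FRT}
\end{equation}
holds in $\mathcal EPTL_L(\alpha,\beta)$, where $\Fbt$ and $1$ stand for constant sequences. If $P_m$ exists, it also holds with $\Tb$, $\Fbt$, $h$ and $\Ib$ replaced by $\Tb^{m,1}$, $\Fbt^{m,1}$, $h^m$ and $\Ib^m$.
\label{thm:T}
\end{Theorem}
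\begin{Proof}
Fix $u$. By continuity, we may let each $\xi_j$ range over the complement of the discrete set $u+\lambda\mathbb Z+\pi\mathbb Z$, so that no $h_k$ vanishes. Here $\gamma=e^{-\ir\theta}\tilde a$ and $\bar\gamma=(-1)^{L(p'-p)}\gamma=e^{\ir\theta}\tilde a$. Proposition~\ref{prop:RicT}, Lemma~\ref{lem:Floquet} and \eqref{eq:expand} thus show that $\Delta_1(\Tb,h)/\tilde a$ does not depend on $\xi_L$. Conjugation by $\Omega$ permutes the inhomogeneities of $\Tb$ cyclically, and $h$ is symmetric in them. Hence $\Delta_1(\Tb,h)/\tilde a$ does not depend on any $\xi_j$.

To evaluate it, note that $\omega^{p'}=e^{\ir\theta}$. Dividing the determinant by $\tilde a$ is therefore the same as dividing row $k$ by $\omega h_k$ for each $k$. Now send all $\xi_j$ to $-\ir\infty$. By \eqref{eq:braid}, row $k$ tends to $(\omega^{-1},\Fbt,\omega)$ in the columns $(k-1,k,k+1)$, read modulo $p'$. Multiplying the $(k,l)$ entry by $\omega^{k-l}$ preserves the determinant and produces the matrix of $\Delta_{e^{-\ir\theta}}(\Fbt,1)$. The fused relation again follows from \eqref{eq:hom}.
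\end{Proof}

\subsection{Closure of the fusion hierarchies}

The proof of the functional relations is now complete. In~\cite{MPR}, they are deduced from closure relations for tangles $\Dbh^{(n)}$ and $\Tb^{(n)}$ with $n$ fused rows. Here the implication runs the other way. Appendix~\ref{app:fusion} recalls these tangles and shows that they are the $n\times n$ determinants of the form \eqref{eq:Delta} without corner terms.

\begin{Corollary}
With $T_{p'}$ the Chebyshev polynomial of the first kind,
\begin{equation}
 \Dbh^{(p')}_0=f_0f_{p'-2}\Dbh^{(p'-2)}_1+2a\Ib,\qquad
 \Tb^{(p')}_0=h_0h_{p'-2}\Tb^{(p'-2)}_1+2\tilde a\,T_{p'}\big(\tfrac12\Fbt\big).
\end{equation}
\label{cor:closure}
\end{Corollary}
\begin{Proof}
The terms of $\Delta^\circ$ contain either no corner or both. Hence $\Delta^\circ(\Dbh,f)=\Dbh^{(p')}_0-f_0f_{p'-2}\Dbh^{(p'-2)}_1$, and similarly for $\Delta^\circ(\Tb,h)$. In the same way, $\Delta^\circ(\Fbt,1)=U_{p'}(\frac12\Fbt)-U_{p'-2}(\frac12\Fbt)=2T_{p'}(\frac12\Fbt)$, with $U_n$ the Chebyshev polynomials of the second kind. By \eqref{eq:expand}, the two theorems say that $\Delta^\circ(\Dbh,f)=2a\Ib$ and $\Delta^\circ(\Tb,h)=\tilde a\,\Delta^\circ(\Fbt,1)$.
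\end{Proof}

%%%%%%%%%%%%%%%%%%%%
\section{Comparison with earlier proofs}
\label{sec:comparison}
%%%%%%%%%%%%%%%%%%%%

The proof in~\cite{MPR} first constructs the tangles with $n$ fused rows, shows that they commute and remain finite where $P_n$ is singular, and derives their hierarchy. The closure is then computed in its Appendix~F from special properties of $P_{p'-1}$. On the strip, that computation involves diagrams with $2p'$ rows and ten auxiliary tangles, and on both geometries its extension to $m>1$ is given in outline. In the present proof, the only diagrammatic step beyond the standard material of Section~\ref{sec:TL} is the expansion of one column of height one or two. This step is the same for all $p'$ and $m$. The root of unity enters only through the periodicity of the sine.

The interpolation proofs in~\cite{MNP,MPR2,MP,BMS} were written for related models, and their method is the shortest alternative known to us. It starts from product identities, such as $\Tb_0\Tb_1=h_{-1}h_1\Ib$ at a zero of $h_0$. One then bounds the degree of the relation in $e^{\ir u}$, reduces the determinant at each of these zeros, and counts. On the strip, the inhomogeneities do not supply enough points, and separate evaluations at points associated with the boundaries or in the braid limit are needed, see~\cite[Section 6]{BMS}. For the TL models, the product identities are just the case $g_0=0$ of the Riccati equation, in which $t_0=g_{-1}V_1^{-1}$ and $t_1=g_1V_1$. The work that only sets up the interpolation thus already yields an identity for all $u$, and Lemma~\ref{lem:Floquet} replaces the degree bounds and the evaluations. On the strip, no limit is taken and the inhomogeneities are never varied, so the proof can be read with all $\xi_j=0$.

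%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%

We have derived the functional relations of the logarithmic minimal models from a Riccati equation that holds in the diagram algebra for every $\lambda$. The derivation also accounts for the difference between the geometries. On the strip, a column can be removed altogether, and the normalised determinant reduces to its scalar value at width one. On the cylinder, a column can only be deformed, and the braid transfer tangle is what remains. As a by-product, \eqref{eq:step} shows that the monodromy on the strip satisfies $(\Mb-\Ib)^2=0$.

Like~\cite{MPR}, we have treated only vacuum boundary conditions. It would be interesting to know whether a similar factorisation can replace interpolation for the $A_2^{(1)}$ and $A_2^{(2)}$ loop models, where one expects a difference equation of third order.

\appendix

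%%%%%%%%%%%%%%%%%%%%
\section{Fusion hierarchies}
\label{app:fusion}
%%%%%%%%%%%%%%%%%%%%

This appendix is used only in Corollary~\ref{cor:closure}. It rederives the hierarchies of~\cite[Section 6]{MPR} by the usual fusion argument, compare~\cite{BPO,Isaev,LFHP}. We take $\lambda/\pi$ irrational and set $[n]:=s(n\lambda)$, $y_n:=2u-\mu+n\lambda$ and $\{n\}:=s(y_n)$. Projectors act sideways on row ends, and $\otimes$ denotes stacking from bottom to top. We use two standard facts~\cite{Wenzl,KL}: with $\kappa:=[n]/[n+1]$, one has $P_{n+1}=P_n-\kappa P_ne_nP_n$, and closing the last strand of $P_n$ gives $\kappa^{-1}P_{n-1}$.

By the push-through property, an arc on the right of $\sC(v,v+\lambda)$, or on the left of $\sC(v+\lambda,v)$, crosses the block with the factor $q(v):=\prod_{j=1}^L\rho(v-\xi_j)$. The blocks $\sU_n:=\sC(u_0,\dots,u_{n-1})$ and $\sUb_n:=\sC(\mu-u_0,\dots,\mu-u_{n-1})$ therefore satisfy
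\begin{equation}
 P_n\sU_n=P_n\sU_nP_n,\qquad \sUb_nP_n=P_n\sUb_nP_n .
 \label{eq:PUP}
\end{equation}
The tangle $\Tb^{(n)}(u)$ is $P_n\sU_n$ closed around the cylinder. Writing $\langle n|$ and $|n\rangle$ for $n$ nested arcs carrying $P_n$, we also define
\begin{equation}
 \Db^{(n)}(u):=\langle n|\,\sU_n\otimes\sUb_n\,|n\rangle,\qquad
 \Dbh^{(n)}(u):=\frac{\{n-1\}}{\{2n-1\}}\prod_{j=0}^{n-1}\{2j+1\}\ \Db^{(n)}(u).
\end{equation}
As in \eqref{eq:PUP}, projectors may be inserted between all columns. A column between two projectors is symmetric in its parameters, as only its two constant tilings survive. At the values \eqref{eq:fused}, $\Db^{(n)}$ and $\Tb^{(n)}$ are thus the tangles $\bar{\Db}^{m,n}$ and $\bar{\Tb}^{m,n}$ of~\cite{MPR}. Multiplication by $\Ib^m$ gives the unbarred ones, as in Section~\ref{sec:TL}.

\begin{Proposition}
For $n\in\mathbb N$,
\begin{equation}
 \Tb^{(n)}_0\Tb_n=\Tb^{(n+1)}_0+h_nh_{n-2}\Tb^{(n-1)}_0,\qquad
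 \Dbh^{(n)}_0\Dbh_n=\Dbh^{(n+1)}_0+f_nf_{n-2}\Dbh^{(n-1)}_0 .
 \label{eq:hier}
\end{equation}
\end{Proposition}
\begin{Proof}
Let $\iota$ be $P_n\otimes1$ with its top two right nodes joined by an arc, and let $\iota^*$ be its mirror image. Then $P_n\otimes1=P_{n+1}+\kappa\,\iota\iota^*$. Removing one $P_n$ by \eqref{eq:PUP} and pushing the arc through gives
\begin{equation}
\begin{aligned}
 \kappa\,\iota^*\sU_{n+1}\iota&=q(u_{n-1})\,P_{n-1}\sU_{n-1},&\qquad P_{n+1}\sU_{n+1}\iota&=0,\\
 \kappa\,\iota^*\sUb_{n+1}\iota&=q(\mu-u_n)\,\sUb_{n-1}P_{n-1},& \iota^*\sUb_{n+1}P_{n+1}&=0 .
\end{aligned}
\label{eq:blocks}
\end{equation}
The product $\Tb^{(n)}_0\Tb_n$ is the closure of $(P_n\otimes1)\sU_{n+1}$, and $q(u_{n-1})=h_nh_{n-2}$. This proves the first relation.

On the strip, we move the row $u_n$ down through $\sUb_n$ by means of \eqref{eq:swap}. With $\sR:=X_{n+1}(-y_n)X_{n+2}(-y_{n+1})\cdots X_{2n}(-y_{2n-1})$, this gives
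\begin{equation}
 \Db^{(n)}_0\Db_n=\langle\phi|\,\sU_{n+1}\otimes\sUb_{n+1}\,|\psi\rangle,\qquad
 \langle\phi|:=\big(\langle n|\otimes\langle1|\big)\sR^{-1},\qquad |\psi\rangle:=\sR\big(|n\rangle\otimes|1\rangle\big).
\end{equation}
The YBE gives $e_{j+1}X_j(x+\lambda)X_{j+1}(x)=X_j(x)X_{j+1}(x+\lambda)e_j$, so $e_{n+2},\dots,e_{2n}$ annihilate $|\psi\rangle$. Together with \eqref{eq:PUP}, this allows us to insert $\Pi:=(P_n\otimes1)\otimes(P_n\otimes1)$ on both sides of the block. A planar pairing attached to $P_i\otimes P_j$ vanishes unless $i=j$ and the arcs are nested. As $\iota^*=P_{n-1}\iota^*$, it follows that
\begin{equation}
 \Pi|\psi\rangle=\psi_+|n+1\rangle+\psi_-(\iota\otimes\iota)|n-1\rangle,\qquad
 \langle\phi|\Pi=\phi_+\langle n+1|+\phi_-\langle n-1|(\iota^*\otimes\iota^*),
\end{equation}
for scalars $\psi_\pm$ and $\phi_\pm$ independent of $L$. By \eqref{eq:blocks}, the cross terms vanish and
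\begin{equation}
 \Db^{(n)}_0\Db_n=c_+\Db^{(n+1)}_0+c_-\,q(u_{n-1})q(\mu-u_n)\Db^{(n-1)}_0,
 \label{eq:cpm}
\end{equation}
with $c_+=\phi_+\psi_+$ and $c_-=\kappa^{-2}\phi_-\psi_-$. Only the term $e_{n+1}\cdots e_{2n}$ of $\sR$ contributes to $\psi_+$, since every other term leaves an arc on the upper $P_{n+1}$. The mirror statement holds for $\phi_+$. Once $c_+$ is known, $c_-$ is fixed by the case $L=0$ of \eqref{eq:cpm}, which reads $[2][n+1]=c_+[n+2]+c_-[n]$. We find
\begin{equation}
 c_+=\prod_{j=n}^{2n-1}\frac{s(y_j)s(-y_j)}{\rho(y_j)}=\frac{\{n\}\{2n-1\}}{\{n-1\}\{2n\}},\qquad
 c_-=\frac{\{n-2\}\{2n+1\}}{\{n-1\}\{2n\}} .
\end{equation}
Since $f_nf_{n-2}=\{2n+1\}\{2n-3\}\,q(u_{n-1})q(\mu-u_n)$, normalising \eqref{eq:cpm} gives the second relation.
\end{Proof}

The relations \eqref{eq:hier} are the three-term recursions of the determinants \eqref{eq:Delta} without corner terms, and the initial values at $n=0,1$ agree. Hence $\Tb^{(n)}$ and $\Dbh^{(n)}$ equal these determinants. The determinants are continuous in $\lambda$, so the equality extends to rational $\lambda/\pi$, where the fused tangles are defined as limits.

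\end{document}
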